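\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\D{\mathbb{D}}
\newcommand\T{\mathbb{T}}
\newcommand\cX{\mathcal{X}}
\newcommand\cS{\mathcal{S}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\Od{\Omega^\delta}
\newcommand\dist{\operatorname{dist}}
\newcommand\diam{\operatorname{diam}}
\newcommand\hm{\operatorname{hm}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\Unif{\mbox{\textsc{Unif}($\delta$)}}
\newcommand\Flat{\mbox{\textsc{Flat}}}

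\begin{document}

\title{FK-Ising observable on s-embeddings and barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chelkak's theorem on the convergence of the FK-Ising fermionic observable in arbitrary simply connected Dobrushin domains drawn on flat s-embeddings with bounded geometry. The limit is first identified in discs, where linear barriers suffice. The observables of discs then serve as barriers in a general domain and give a weak Beurling estimate for the primitive of the squared observable. Regularity in the bulk is derived from Wirtinger's inequality at a single vertex.

The proof uses no crossing estimates, no random walks and no discrete Laplacians. It also allows the flatness assumption $\cQ^\delta=O(\delta)$ to be replaced by $\cQ^\delta\to0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, main result and perspectives}

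\subsection{General context}
The convergence of the fermionic observable of the critical FK-Ising model with Dobrushin boundary conditions was proved by Smirnov~\cite{Smi} on the square grid and by Chelkak and Smirnov~\cite{CS12} on isoradial graphs. Both works study a discrete primitive~$H$ of the square of the observable. This function equals~$0$ on one boundary arc and~$1$ on the other. It is subharmonic on the primal graph and superharmonic on the dual one, which is why its boundary values pass to the limit.

Chelkak~\cite[Theorem~1.2]{Ch} extended the result to a class of \emph{s-embeddings} that contains all critical doubly periodic Ising models. In this generality the comparison with discrete harmonic functions is not available, and his proof combines three substantial ingredients:
\begin{itemize}
\item[(a)] the regularity theory of~\cite{CLR}, based on time-reversed random walks on T-graphs;
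\item[(b)] a bound on the Laplacian of a mollification of~$H$, valid down to the distance~$\delta^{1-\eta}$ from the boundary, where $\delta$ is the mesh size~\cite[Sections~3,~4]{Ch};
\item[(c)] RSW-type crossing estimates, which control the remaining boundary layer~\cite[Section~5]{Ch}.
\end{itemize}
Mahfouf~\cite{Mah23} later found a different and more general proof of~(c), and Chelkak and Wei~\cite{CW} strengthened these estimates. Park~\cite{Park25} extended the convergence theorem to s-embeddings approximating maximal surfaces by adapting~(b) and relying on~(a) and~(c). See also~\cite{Mah25} for weakly random weights. The purpose of this note is to prove the theorem without any of~(a)--(c).

\subsection{Fermionic observables, s-embeddings and s-holomorphicity}\label{sub:setup}
Let~$G$ be a planar graph with the combinatorics of the plane. Denote by~$\Lambda$ the bipartite incidence graph of its vertices (\emph{black}) and faces (\emph{white}). The faces of~$\Lambda$ are \emph{quads} $z=(v_0^\bullet v_0^\circ v_1^\bullet v_1^\circ)$. Ising spins live on white vertices, and the coupling constant~$J_z>0$ between~$v_0^\circ$ and~$v_1^\circ$ is encoded by $\theta_z:=2\arctan e^{-2J_z}\in(0,\frac\pi2)$.

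Call two edges of~$\Lambda$ adjacent if they are consecutive sides of a quad. The resulting graph has a double cover that branches around each vertex of~$\Lambda$ and around each quad. A \emph{spinor} is a function on this cover taking opposite values at the two lifts of each edge. With $c_{pq}:=(v_p^\bullet v_q^\circ)$, the \emph{propagation equation} on a quad~$z$ is
\begin{equation}\label{eq:prop}
X(c_{pq})=X(c_{p,1-q})\cos\theta_z+X(c_{1-p,q})\sin\theta_z,\qquad p,q\in\{0,1\},
\end{equation}
where the lifts on the right are those adjacent to the lift on the left. A complex spinor~$\cX$ solving~\eqref{eq:prop} defines an \emph{s-embedding} $\cS:\Lambda\to\C$ and a function $\cQ:\Lambda\to\R$ by
\[
\cS(v^\bullet)-\cS(v^\circ)=\cX(c)^2,\qquad \cQ(v^\bullet)-\cQ(v^\circ)=|\cX(c)|^2,\qquad c=(v^\bullet v^\circ).
\]
All our s-embeddings are proper and non-degenerate, so the (possibly non-convex) quads tile the plane. We identify vertices, edges and quads with their images.

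A real spinor~$X$ solving~\eqref{eq:prop} can be written in a unique way as
\begin{equation}\label{eq:XF}
X(c)=\Re[\,\overline\varsigma\,\cX(c)F(z)\,]\quad\text{for all sides $c$ of $z$},\qquad \varsigma:=e^{i\pi/4};
\end{equation}
see Lemma~\ref{lem:quad}. The functions~$F$ obtained in this way are called \emph{s-holomorphic}. They are characterized by the property that the right-hand side of~\eqref{eq:XF} is the same for the two quads sharing~$c$. We view~$F$ as a function of~$w\in\C$ that is constant on each quad; on edges either value may be used.

Let~$\Od$ be a simply connected discrete domain whose boundary consists, counterclockwise, of an edge~$a^\delta$, a wired arc~$(a^\delta b^\delta)^\circ$ passing through white vertices, an edge~$b^\delta$, and a free arc~$(b^\delta a^\delta)^\bullet$ passing through black vertices. It is tiled by quads and, along the two arcs, by half-quads. The \emph{fermionic observable} is the Kadanoff--Ceva correlator~\cite{KC} of spins~$\sigma$ and disorders~$\mu$,
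\begin{equation}\label{eq:obs}
X^\delta(c):=\mathbb{E}_{\Od}\big[\,\mu_{v^\bullet}\sigma_{v^\circ}\,\mu_{(b^\delta a^\delta)^\bullet}\sigma_{(a^\delta b^\delta)^\circ}\big],\qquad c=(v^\bullet v^\circ),
\end{equation}
together with the function~$F^\delta$ related to it by~\eqref{eq:XF}. Both are defined up to a global sign. We need only the following classical properties of~\eqref{eq:obs}.
\begin{itemize}
\item $X^\delta$ is a real spinor solving~\eqref{eq:prop} on each quad of~$\Od$; see~\cite[Section~3.5]{CCK}.
\item It takes equal values on adjacent lifts of the two sides of a half-quad, since all spins on the wired arc, and all disorders on the free arc, are identified.
\item $X^\delta(a^\delta)=\pm1$, since $\sigma^2=\mu^2=1$.
\end{itemize}

\subsection{Assumptions and the convergence theorem}
We consider s-embeddings~$\cS^\delta$, $\delta\to0$, with the following two properties.

\begin{assumption}[\Unif]
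For some constants $r_0,R_0,\theta_0>0$, all edges have lengths in $[r_0\delta,R_0\delta]$ and all angles of quads are at least~$\theta_0$.
\end{assumption}

\begin{assumption}[\Flat]
The additive constants in~$\cQ^\delta$ can be chosen so that $\sup|\cQ^\delta|\to0$.
\end{assumption}

The second assumption is weaker than the condition $\cQ^\delta=O(\delta)$ imposed in~\cite{Ch}. Recall that $(\Od;a^\delta,b^\delta)\to(\Omega;a,b)$ in the \emph{Carath\'eodory sense} if suitable conformal maps $\varphi^\delta:\D\to\Od$ converge locally uniformly to a conformal map $\varphi:\D\to\Omega$, and the preimages of~$a^\delta,b^\delta$ converge to those of the prime ends~$a\ne b$.

\begin{theorem}\label{thm:main}
Assume \Unif\ and \Flat. Let $(\Od;a^\delta,b^\delta)$ converge in the Carath\'eodory sense to a bounded simply connected domain $(\Omega;a,b)$, and let $\Phi$ map~$\Omega$ conformally onto $\R\times(0,1)$, with $a\mapsto-\infty$ and $b\mapsto+\infty$. Then, for a suitable choice of the global signs,
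\[
F^\delta\to\sqrt{2\Phi'}\quad\text{uniformly on compact subsets of }\Omega.
\]
\end{theorem}

\begin{remark}
In~\cite[Theorem~1.2]{Ch} the limit is written as~$\sqrt{\Phi'}$. The factor~$\sqrt2$ concerns only the normalization of~$F^\delta$. With the definition~\eqref{eq:XF}, which we take from that paper, it comes from the factor~$\frac12$ in~\eqref{eq:H} below.
\end{remark}

The proof is based on the comparison principle for the functions~$H$, which is due to Park. It is recorded, but not used, in~\cite[Proposition~2.11]{Ch}; see also~\cite{Park22}. To apply it one needs barriers, that is, exact discrete solutions with known limits. A priori the only ones at hand are constant functions~$F$, for which~$H$ is asymptotically linear.

Our main observation is that these are enough. Linear barriers identify the limit in a \emph{disc}, by strict convexity. The observable of a disc with a short wired arc is then a much better barrier. It shows that a nearly maximal value of~$H$ can be followed inside the domain in any prescribed direction, at the cost of a constant factor in its distance to the maximum. Near the wired arc we could follow it all the way around a boundary point, which is impossible in a simply connected domain. Hence~$H$ decays near this arc. This last step is a nonlinear version of the familiar loop argument for the weak Beurling estimate for random walks, cf.~\cite[Proposition~2.11]{CS11}.

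The estimates in the bulk are known~\cite[Section~2.6]{Ch}, but under \Unif\ they have a short direct proof. Smirnov's positivity lemma~\cite[Lemma~3.8]{Smi} (see also \cite[Proposition~3.6]{CS12} and~\cite[Corollary~3.8]{Ch}) can be read as saying that~$F$ is a discrete quasiregular map. We derive it by the Fourier argument from Hurwitz's proof of the isoperimetric inequality. We then follow Morrey~\cite{Mor}, using Widman's hole filling~\cite{Wid}. For Caccioppoli estimates in a related discrete setting see~\cite{BCLR}.

\subsection{Further perspectives}
Two results of~\cite{Ch} other than the convergence theorem are not recovered here. Our compactness argument does not give the polynomial rate of~\cite[Theorem~4.1]{Ch}. We also do not prove the crossing estimates, which are still needed to pass from Theorem~\ref{thm:main} to the convergence of interfaces to SLE(16/3). On the other hand, \Flat\ enters only in Proposition~\ref{prop:compact} and in the construction of barriers. It would be interesting to find barriers on non-flat s-embeddings.

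\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains local identities and the comparison principle. Section~\ref{sec:reg} treats the bulk, and Section~\ref{sec:conv} treats the boundary and proves Theorem~\ref{thm:main}. A standard distortion estimate is recalled in the appendix. Apart from the three properties of~\eqref{eq:obs}, we use only the Sobolev--Poincar\'e inequality and textbook complex analysis.

\section{Definitions and preliminaries}\label{sec:prelim}

Multiplying~$\delta$ by a constant, we assume that $R_0\le\frac13$, so that quads have diameter at most~$\delta$. The letter~$C$ denotes positive constants depending only on $r_0,R_0,\theta_0$, and $B(u,r)$ is an open disc.

\subsection{Solutions on a single quad}

\begin{lemma}\label{lem:quad}
Let~$c,c'$ be adjacent lifts of the two sides of a quad~$z$ at a vertex~$v$.

\noindent(i) When~$c$ is turned to~$c'$ about~$v$ through the interior of~$z$, the argument of~$\cX$ turns in the same direction by half of this angle.

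\noindent(ii) Formula~\eqref{eq:XF} is a bijection between $F(z)\in\C$ and real solutions of~\eqref{eq:prop} on~$z$. Moreover, $C^{-1}\delta|F(z)|^2\le X(c)^2+X(c')^2\le C\delta|F(z)|^2$.

\noindent(iii) One has $\sin\theta_z,\cos\theta_z\ge C^{-1}$, and the area of~$z$ is at least $C^{-1}\delta^2$.
\end{lemma}

\begin{proof}
(i) The lifts of the sides of~$z$ form a cycle of length eight. By~\eqref{eq:prop}, each value of~$\cX$ on it is a positive combination of the two neighboring values. No two consecutive values are collinear, as otherwise all would be and~$z$ would be degenerate. So $\arg\cX$ always turns in the same direction, by angles~$\psi_j>0$ with $\psi_j+\psi_{j+1}<\pi$. Four steps change the sign of~$\cX$, whence $\psi_1+\dots+\psi_4=\pi$.

Let~$\phi_j$ be the angles of~$z$. Since $\cX^2=v^\bullet-v^\circ$, either~(i) holds, or $\cX$ turns the other way and $2\psi_j=2\pi-\phi_j$ for all~$j$. The latter contradicts $\sum\phi_j=2\pi$.

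(ii) A solution is determined by $X(c)$ and $X(c')$, and $\Re\cX$, $\Im\cX$ are two independent solutions. The bounds hold because the angle between~$\cX(c)$ and~$\cX(c')$ lies in $[\frac12\theta_0,\pi-\frac12\theta_0]$.

(iii) By~\eqref{eq:prop}, $\Im[\cX(c_{00})\overline{\cX(c_{01})}]=\sin\theta_z\cdot\Im[\cX(c_{10})\overline{\cX(c_{01})}]$. The modulus of the left-hand side is at least $C^{-1}\delta$, so $\sin\theta_z\ge C^{-1}$. The cosine is similar. Finally, one of the diagonals cuts off from~$z$ a triangle in which the angle between the two sides of~$z$ lies in $[\theta_0,\frac\pi2]$.
\end{proof}

Following~\cite{Smi}, we define the \emph{primitive}~$H_X$ of a real solution~$X$ by
\begin{equation}\label{eq:H}
\begin{split}
H_X(v^\bullet)-H_X(v^\circ)&:=X(c)^2\\
&\;=\tfrac12\Im[F(z)^2(v^\bullet-v^\circ)]+\tfrac12|F(z)|^2(\cQ(v^\bullet)-\cQ(v^\circ)),
\end{split}
\end{equation}
where $c=(v^\bullet v^\circ)$ is a side of~$z$. The second expression shows that the increments sum to zero around~$z$. Thus~$H_X$ exists, up to an additive constant, on every simply connected union of quads. Constants $F\equiv\lambda$ are s-holomorphic. The corresponding solution~$Y_\lambda$ has the primitive
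\begin{equation}\label{eq:linear}
H_{Y_\lambda}(v)=\tfrac12\Im[\lambda^2v]+\tfrac12|\lambda|^2\cQ(v)+\mathrm{const}.
\end{equation}

Let~$v,c,c'$ be as in Lemma~\ref{lem:quad}, and let~$v^*$ be the vertex of~$z$ opposite to~$v$. If~$v$ is black, then~\eqref{eq:prop} gives
$H_X(v)-H_X(v^*)=X(c)^2-(X(c)-X(c')\cos\theta_z)^2/\sin^2\theta_z$. Equivalently,
\begin{equation}\label{eq:black}
2\cos\theta_z\,X(c)X(c')=\sin^2\theta_z\,[H_X(v)-H_X(v^*)]+\cos^2\theta_z\,[X(c)^2+X(c')^2].
\end{equation}
If~$v$ is white, then in the same way
\begin{equation}\label{eq:white}
2\sin\theta_z\,X(c)X(c')=\cos^2\theta_z\,[H_X(v^*)-H_X(v)]+\sin^2\theta_z\,[X(c)^2+X(c')^2].
\end{equation}

\subsection{Dobrushin domains and the comparison principle}
It is convenient not to prescribe the shape of boundary half-quads.

\begin{definition}\label{def:dob}
A \emph{Dobrushin domain} is a bounded simply connected domain cut by edges of~$\Lambda$ into \emph{faces}, which are quads or curvilinear triangles of diameter at most~$\delta$. Its boundary consists of an edge~$a$, a wired arc, an edge~$b$ and a free arc. The wired arc is formed by the bases of \emph{wired triangles}. The two other sides of such a triangle are edges of~$\Lambda$ with a common black end. The free arc is formed in the same way by \emph{free triangles}, with the colors exchanged. Vertices of faces that are not on the two arcs are called \emph{inner}.

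A \emph{Dobrushin solution} is a real spinor~$X$ on the edges of the domain that solves~\eqref{eq:prop} on each quad and satisfies $X(c)=X(c')$ on each triangle. Adjacent lifts~$c,c'$ of the sides of a triangle are specified by the rule of Lemma~\ref{lem:quad}(i). The solution is \emph{normalized} if $X(a)^2=1$.
\end{definition}

The observable~\eqref{eq:obs} is a normalized Dobrushin solution. The primitive of a Dobrushin solution takes equal values at the two ends of the base of a triangle. We fix its additive constant so that $H_X=0$ on the wired arc; then $H_X=X(a)^2$ on the free arc.

Exchanging the colors replaces $(\theta_z,\cX,\cQ,H_X)$ by $(\frac\pi2-\theta_z,i\cX,-\cQ,X(a)^2-H_X)$ and swaps the two arcs. It preserves all our assumptions, and we call it \emph{duality}.

A full turn around a vertex changes the sign of a spinor. Therefore:
\begin{equation}\label{eq:sign}
\begin{array}{l}
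\text{at each inner vertex there is a face whose two sides}\\
\text{at this vertex have adjacent lifts $c,c'$ with $X(c)X(c')\le0$.}
\end{array}
\end{equation}

For a set~$V$ of inner vertices, let~$\partial V$ be the set of vertices outside~$V$ that share a face with a vertex of~$V$. The next proposition is Park's comparison principle, with his proof. The only addition is that it remains valid up to the wired arc.

\begin{proposition}\label{prop:comparison}
Let~$X$ be a Dobrushin solution and let~$V$ be a set of inner vertices, none of which belongs to a free triangle. Let~$Y$ be a real solution of~\eqref{eq:prop} on a simply connected union of quads containing all quads incident to~$V$. Then
\[
\max\nolimits_{V}(H_X-H_Y)\ \le\ \max\nolimits_{\partial V}(H_X-H_Y).
\]
\end{proposition}

\begin{proof}
Choose~$\lambda$ such that~$Y_\lambda$ does not vanish on the edges incident to~$V$. Replacing~$Y$ by $Y+\varepsilon Y_\lambda$ and letting $\varepsilon\to0$ at the end, we may assume that $|X|\ne|Y|$ on these edges. Suppose that the maximum of $H_X-H_Y$ over $V\cup\partial V$ is attained at $v\in V$.

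Let~$v$ be black. By~\eqref{eq:H}, $|X|>|Y|$ on all edges at~$v$. On each quad at~$v$, subtracting~\eqref{eq:black} for~$Y$ from~\eqref{eq:black} for~$X$ gives
\[
X(c)X(c')\ \ge\ Y(c)Y(c')\ >\ -|X(c)X(c')|,
\]
so $X(c)X(c')>0$. On a triangle, $X(c)X(c')=X(c)^2>0$ as well. This contradicts~\eqref{eq:sign}.

Let~$v$ be white. Then all faces at~$v$ are quads, and $|Y|>|X|$ on all edges at~$v$. The same argument with~\eqref{eq:white} gives $Y(c)Y(c')>0$ on each of these quads. This contradicts~\eqref{eq:sign} for~$Y$.
\end{proof}

\begin{corollary}\label{cor:max}
Every Dobrushin solution satisfies $0\le H_X\le X(a)^2$.
\end{corollary}

\begin{proof}
Take $Y=0$ and let~$V$ consist of all inner vertices that are not in free triangles. A vertex outside~$V$ either lies on one of the arcs, or is white and joined by an edge to the free arc. In both cases $H_X\le X(a)^2$ there. The lower bound follows by duality.
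\end{proof}

\section{A priori regularity of s-holomorphic functions}\label{sec:reg}

\subsection{H\"older estimate}
For an edge~$c$ separating quads~$z$ and~$z'$, denote $|\nabla F|(c):=|F(z)-F(z')|$. Let $F_1,\dots,F_n=F_0$ be the values of~$F$ on the quads around a vertex~$v$, listed counterclockwise, and set
\[
A(v):=\sum_{k=1}^n\Im[\,\overline{F_{k-1}}F_k\,].
\]
This is twice the signed area of the polygon $F_1\dots F_n$. In particular, it does not change if a constant is subtracted from~$F$.

\begin{lemma}\label{lem:area}
If~$F$ is s-holomorphic around~$v$, then $\sum_{c\ni v}|\nabla F|(c)^2\le CA(v)$.
\end{lemma}

\begin{proof}
Let~$c_k$ be the edge between the quads number $k-1$ and~$k$. By Lemma~\ref{lem:quad}(i), the numbers $t_k:=\arg(\overline\varsigma\cX(c_k))$ can be chosen so that $t_{k+1}-t_k\ge\frac12\theta_0$ and $t_{n+1}=t_1+\pi$. Put
\[
p(t):=\Re[e^{it}F_k]\quad\text{for }t\in[t_k,t_{k+1}],\qquad p(t+\pi):=-p(t).
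\]
The s-holomorphicity of~$F$ says precisely that~$p$ is continuous. On $(t_k,t_{k+1})$ we have $e^{it}F_k=p-ip'$ and $p''=-p$. Integration by parts on each of these intervals gives
\[
\int_{t_1}^{t_1+\pi}(p'^2-p^2)\,dt=\sum_{k=1}^np(t_k)\big(p'(t_k-)-p'(t_k+)\big)=A(v).
\]
The Fourier series of~$p$ contains only odd frequencies~$m$. Subtracting a constant from~$F$, we remove the frequencies~$\pm1$. Since $m^2-1\ge\frac45(m^2+1)$ for $|m|\ge3$, we obtain
\[
A(v)\ \ge\ \frac45\int_{t_1}^{t_1+\pi}(p'^2+p^2)\,dt\ \ge\ \frac{2\theta_0}5\sum_{k=1}^n|F_k|^2\ \ge\ \frac{\theta_0}{10}\sum_{k=1}^n|F_k-F_{k-1}|^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:holder}
There is $\beta=\beta(r_0,R_0,\theta_0)>0$ such that each function~$F$ that is s-holomorphic in $B(u,R)$ satisfies
\[
|F(w)-F(u)|\ \le\ C\Big(\frac{|w-u|+\delta}R\Big)^{\beta}\sup_{B(u,R)}|F|,\qquad w\in B(u,R).
\]
\end{proposition}

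\begin{proof}
We may assume that $\sup|F|=1$ and that $|w-u|+\delta\le R/100$. Let $E(r)$ be the sum of $|\nabla F|(c)^2$ over the edges meeting $B(u,r)$. For $\delta\le r\le R/5$, take an $r^{-1}$-Lipschitz function $\psi\ge0$ equal to~$1$ on $B(u,3r)$ and to~$0$ outside $B(u,4r)$.

Compute~$A$ from $F-\lambda$, where $\lambda\in\C$ is arbitrary. An edge $c=(vv')$ makes opposite contributions to $A(v)$ and $A(v')$. Their modulus is at most $|F(z_c)-\lambda|\,|\nabla F|(c)$, where~$z_c$ is either quad containing~$c$. Multiplying the inequality of Lemma~\ref{lem:area} by $\psi(v)^2$ and summing over~$v$, we get
\[
\sum_c(\psi(v)+\psi(v'))^2|\nabla F|(c)^2\ \le\ C\sum_c|\psi(v)^2-\psi(v')^2|\,|F(z_c)-\lambda|\,|\nabla F|(c).
\]
By the Cauchy--Schwarz inequality and the lower bound on the areas of quads,
\begin{equation}\label{eq:cacc}
E(r)\ \le\ C\sum_c|\psi(v)-\psi(v')|^2|F(z_c)-\lambda|^2\ \le\ \frac C{r^2}\int_{U}|F-\lambda|^2,
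\end{equation}
where $U:=\{2r<|\cdot-u|<5r\}$.

Let~$F_U$ be the mean of~$F$ over~$U$. The Sobolev--Poincar\'e inequality for functions of bounded variation~\cite[Section~3.4]{AFP} bounds $\|F-F_U\|_{L^2(U)}$ by the total variation of~$F$ in~$U$, times a constant depending only on the shape of~$U$. As at most $Cr^2/\delta^2$ edges meet~$U$, this gives
\begin{equation}\label{eq:poincare}
\frac1{r^2}\int_U|F-F_U|^2\ \le\ \frac C{r^2}\Big(\sum_{c\cap U\ne\varnothing}\delta|\nabla F|(c)\Big)^2\ \le\ C\sum_{c\cap U\ne\varnothing}|\nabla F|(c)^2.
\end{equation}
Hence $E(r)\le C(E(5r)-E(r))$, that is, $E(r)\le\frac C{C+1}E(5r)$. Also, $E(R/5)\le C$ by~\eqref{eq:cacc} with $\lambda=0$. Iterating, we find $\beta>0$ such that $E(r)\le C(r/R)^{2\beta}$.

Inequality~\eqref{eq:poincare} holds for discs of radius~$r$ as well. So the root mean square deviation of~$F$ from its mean over $B(u,r)$ is at most $C(r/R)^\beta$. The same is true for $B(w,r)$ if $r\le R/10$. A quad containing~$u$ or~$w$ fills a fixed fraction of the corresponding disc of radius~$\delta$. The claim follows by comparing the means over the discs centered at~$u$ and~$w$ with radii $\delta,2\delta,4\delta,\dots$, until the radius exceeds $|w-u|$.
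\end{proof}

\subsection{Uniform bound and subsequential limits}
The next proof follows the same principle as that of~\cite[Theorem~2.18]{Ch}: where~$F$ is large and nearly constant, $H$ must oscillate.

\begin{proposition}\label{prop:bound}
Let~$X$ be a normalized Dobrushin solution. If a point~$u$ of the domain is at distance $R+\delta>\delta$ from the boundary, then $|F(u)|^2\le C/R$.
\end{proposition}

\begin{proof}
The disc $B(u,R)$ meets no triangles. Choose a point~$w$ in it at which $(R-|w-u|)|F(w)|^2$ is at least half of its supremum, and set $d:=R-|w-u|$. It is enough to show that $d|F(w)|^2\le C$.

By the choice of~$w$, we have $|F|\le2|F(w)|$ on $B(w,d/2)$. Proposition~\ref{prop:holder} gives a constant $\varepsilon\in(0,\frac14)$ such that $|F|\ge\frac12|F(w)|$ on the closure of $B(w,\varepsilon d)$, provided that $\varepsilon d\ge\delta$. If $\varepsilon d<\delta$, we are done, because $\delta|F|^2\le C$ by Lemma~\ref{lem:quad}(ii) and Corollary~\ref{cor:max}.

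Otherwise, let~$v$ be a black vertex in this closed disc and let~$z$ be the quad at~$v$ provided by~\eqref{eq:sign}. By~\eqref{eq:black} and Lemma~\ref{lem:quad},
\[
H_X(v^*)-H_X(v)\ \ge\ \cot^2\theta_z\,[X(c)^2+X(c')^2]\ \ge\ C^{-1}\delta|F(w)|^2.
\]
Starting from a black vertex of the quad containing~$w$, we can make the move $v\mapsto v^*$ at least $\lfloor\varepsilon d/\delta\rfloor$ times. Since $0\le H_X\le1$, this gives $d|F(w)|^2\le C$.
\end{proof}

\begin{proposition}\label{prop:compact}
Let~$X^\delta$ be normalized Dobrushin solutions in domains that contain each compact subset of a domain~$\Omega$ for small~$\delta$. Then each sequence $\delta\to0$ has a subsequence along which $F^\delta\to f$ and $H_{X^\delta}\to h$ locally uniformly in~$\Omega$. The function~$f$ is holomorphic, $0\le h\le1$, and $dh=\frac12\Im[f^2dw]$. In particular, $h$ is harmonic.
\end{proposition}

\begin{proof}
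Propositions~\ref{prop:holder} and~\ref{prop:bound} and the Arzel\`a--Ascoli argument give a subsequence along which~$F^\delta$ converges locally uniformly to a continuous function~$f$.

Two vertices $v,v'$ can be joined by at most $C(|v'-v|/\delta+1)$ sides of quads meeting the segment $[v,v']$. On each of these edges, $|(X^\delta)^2-Y_\lambda^2|\le\delta|F^\delta-\lambda|(|F^\delta|+|\lambda|)$. So the increment of $H_{X^\delta}-H_{Y_\lambda}$ from~$v$ to~$v'$ is bounded in modulus by
\[
C(|v'-v|+\delta)\max\nolimits_{[v,v']}|F^\delta-\lambda|(|F^\delta|+|\lambda|).
\]
Taking $\lambda=0$, we see that $H_{X^\delta}\to h$ locally uniformly along a further subsequence. Now let $v\to w$, $v'\to w'$ and $\lambda=f(w)$. By~\eqref{eq:linear} and \Flat,
\[
h(w')-h(w)=\tfrac12\Im[f(w)^2(w'-w)]+o(|w'-w|)\quad\text{as }w'\to w.
\]
Thus $dh=\frac12\Im[f^2dw]$.

The same reasoning applies locally to the s-holomorphic functions $F^\delta+1$ and $F^\delta+i$. So the forms $\Im[(f+1)^2dw]$ and $\Im[(f+i)^2dw]$ are locally exact too. Hence so is $f\,dw$, and~$f$ is holomorphic by Morera's theorem.
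\end{proof}

\section{Convergence of the Dobrushin observable}\label{sec:conv}

\subsection{Reduction to a boundary estimate}
A \emph{path} is a sequence of inner vertices in which any two consecutive ones share a face. It can be traced by a curve running inside the domain through these faces. For an inner vertex~$u$, let $V(u,r)$ be the set of endpoints of paths that start at~$u$ and stay in $B(u,r)$. The key estimate, proved in Section~\ref{sub:key}, is the following.

\begin{proposition}\label{prop:key}
There is an absolute constant $q<1$ such that, for each $\rho>0$, the following holds for all small enough~$\delta$. Let~$H$ be the primitive of a normalized Dobrushin solution in~$\Od$, and let~$v_0$ be an inner vertex with $\dist(v_0,\partial\Od)\le\rho$. If no vertex of $V(v_0,60\rho)$ shares a face with a vertex of the free arc, then
\[
\max\nolimits_{V(v_0,\rho)}H\ \le\ q\max\nolimits_{V(v_0,60\rho)}H.
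\]
\end{proposition}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main} given Proposition~\ref{prop:key}]
Let $(f,h)$ be a subsequential limit from Proposition~\ref{prop:compact}, and let $J\subset\T$ be the closed arc corresponding to~$(ba)$ under~$\varphi$. Fix $\kappa>0$, and consider a point $w\in\Omega$ with $\dist(\varphi^{-1}(w),J)\ge2\kappa$ and vertices $v_0^\delta\to w$.

For small~$\delta$, a curve in~$\Od$ from~$v_0^\delta$ to the free arc has a preimage under~$\varphi^\delta$ of diameter at least~$\kappa$. By Lemma~\ref{lem:wolff}, the curve itself has diameter at least~$3R$, where $R>0$ depends only on~$\kappa$ and~$\varphi$. Hence no vertex of $V(v_0^\delta,R)$ shares a face with a vertex of the free arc.

Put $\rho:=2\dist(w,\partial\Omega)$. By the Carath\'eodory convergence, $\dist(v_0^\delta,\partial\Od)\le\rho$ for small~$\delta$. If $60^k\rho\le R$, we can apply Proposition~\ref{prop:key} with the radii $\rho,60\rho,\dots,60^{k-1}\rho$. Since $H_{X^\delta}\le1$, this gives $H_{X^\delta}(v_0^\delta)\le q^k$, and so $h(w)\le q^k$.

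Let now $\varphi^{-1}(w)$ tend to a point of $\T\smallsetminus J$. Then~$\kappa$ can be kept fixed, and $\rho\to0$ because~$\Omega$ is bounded. Therefore $h(w)\to0$. By duality, $h\circ\varphi\to1$ at interior points of~$J$. A bounded harmonic function is determined by these boundary values, so $h=\Im\Phi$ and $f^2=2\Phi'$.

Finally, fix a branch of~$\sqrt{2\Phi'}$ and a point $w_0\in\Omega$. Choose the signs so that $\Re[F^\delta(w_0)/\sqrt{2\Phi'(w_0)}]\ge0$. Then every subsequential limit of~$F^\delta$ equals~$\sqrt{2\Phi'}$.
\end{proof}

\subsection{Observables in discs and barriers}
We write $\hm_D(\cdot,I)$ for the harmonic measure of a boundary arc~$I$ in~$D$.

\begin{lemma}\label{lem:disc}
Let~$D$ be a disc and let~$I\subset\partial D$ be an open arc with distinct ends. For small~$\delta$ there exist a Dobrushin domain, whose quads form a Jordan polygon containing~$D$, and a normalized Dobrushin solution~$X^\delta$ in it, such that $H_{X^\delta}\to1-\hm_D(\cdot,I)$ locally uniformly in~$D$.
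\end{lemma}

\begin{proof}
We may assume that $D=\D$.

\smallskip
\noindent{\bf Step 1.} \emph{The domain.} Let~$P$ be the union of the quads meeting~$\D$, with holes filled in. Its quads are connected through edges, and so are the remaining quads. Hence~$\partial P$ is a simple cycle of~$\Lambda$, of length~$2n$, say. Each of its edges lies outside~$\D$ and belongs to a quad meeting~$\D$.

Extend the radii through the ends of~$I$ until they first hit~$\partial P$. They cut~$P$ into two parts, each containing one of the two sectors of~$\D$. A quad meeting~$\D$ either meets the cut, or lies in one part and meets its sector. So the two resulting arcs of~$\partial P$ stay within~$O(\delta)$ of~$I$ and of~$\T\smallsetminus I$, respectively.

Moving the ends of these arcs by at most two edges, choose edges~$a,b$ of~$\partial P$ so that the arc between them along~$I$ starts and ends at white vertices. The other arc then starts and ends at black vertices. At each black vertex of the first arc, and at each white vertex of the second, glue a thin triangle to~$P$ along the two boundary edges at this vertex. This gives a Dobrushin domain with $n-1$ triangles.

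\smallskip
\noindent{\bf Step 2.} \emph{The solution.} If~$P$ has~$m$ quads, then it has $2m+n$ edges. Each quad imposes two linear conditions on a spinor, and each triangle imposes one. As $2m+n-1<2m+n$, there is a non-zero Dobrushin solution. It does not vanish at~$a$ by Corollary~\ref{cor:max}, so we can normalize it.

\smallskip
\noindent{\bf Step 3.} \emph{The limit.} Let~$h$ be a subsequential limit of~$H_{X^\delta}$ from Proposition~\ref{prop:compact}, and let $\zeta\in I$. Choose $s>0$ so that the affine function $\ell(w):=s(1-\Re[\overline\zeta w])$ is at least~$2$ on $\T\smallsetminus I$. Note that $\ell\ge0$ on~$\overline\D$. By~\eqref{eq:linear} and \Flat, $H_{Y_\lambda}\to\ell$ uniformly for a suitable~$\lambda$ and a suitable additive constant.

Let~$V$ consist of all inner vertices that are not in free triangles. A vertex outside~$V$ lies either on the wired arc, where $H_{X^\delta}=0$, or within~$O(\delta)$ of $\T\smallsetminus I$, where $H_{X^\delta}\le1$. In both cases $H_{X^\delta}\le\ell+o(1)$. Proposition~\ref{prop:comparison} gives $h\le\ell$ in~$\D$, so $h(w)\to0$ as $w\to\zeta$. By duality, $h\to1$ at interior points of $\T\smallsetminus I$. Hence $h=1-\hm_\D(\cdot,I)$.
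\end{proof}

\begin{corollary}\label{cor:barrier}
Let $\eta\in(0,1)$, $\rho>0$ and $L:=16\pi/\eta$. For all small enough~$\delta$, all vertices~$u$ and all $e\in\T$, there is a real solution~$Y$ on a Jordan polygon containing $B(u,\rho+2\delta)$ with the following property. For a suitable additive constant, the function $\Psi:=-H_Y$ satisfies $\Psi\le L$, $\Psi(u)\ge1$, and
\[
\Psi(v)<0\quad\text{if}\quad \rho\le|v-u|\le\rho+\delta\quad\text{and}\quad|v-u-\rho e|\ge\eta\rho.
\]
\end{corollary}

\begin{proof}
It suffices to consider an arbitrary sequence of triples $(\delta,u,e)$ with $\delta\to0$. Translations, rotations and the dilation by~$\rho^{-1}$ preserve our assumptions, so we may take $u=0$ and $\rho=e=1$.

Let $D:=B(0,1+s)$, let $I\subset\partial D$ be the arc $|\arg w|<\frac14\eta$, and put $\omega:=\hm_D(\cdot,I)$. Then $\omega(0)=4/L$. Fix $s>0$ so small that $\omega<1/L$ on the set $\{w\in\T:|w-1|\ge\eta\}$. With~$X^\delta$ from Lemma~\ref{lem:disc}, put
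\[
Y:=\sqrt L\,X^\delta,\qquad\Psi:=L(1-H_{X^\delta})-2.
\]
Then $\Psi\le L$, and $\Psi\to L\omega-2$ locally uniformly in~$D$. This limit equals~$2$ at the origin and is less than~$-1$ on the set above.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}\label{sub:key}
Let $N:=240$ and $\eta:=1/N$, take~$L$ from Corollary~\ref{cor:barrier}, and set $q:=1-L^{-N-1}$. Denote by~$M$ the maximum of~$H$ over $V(v_0,60\rho)$. Suppose that $H(u_0)>qM$ for some $u_0\in V(v_0,\rho)$; in particular, $M>0$. We use coordinates in which $u_0=0$ and $\rho=1$.

Let $\Gamma:[0,N]\to B(0,45)$ run with unit speed along the polygonal line
\[
0\ \to\ 40\ \to\ 40+20i\ \to\ -20+20i\ \to\ -20-20i\ \to\ 20-20i\ \to\ 20+20i.
\]
It goes once around the origin, and its last segment crosses the first one at the point~$20$.

\smallskip
\noindent{\bf Step 1.} \emph{Following large values of~$H$ along~$\Gamma$.} We construct vertices $u_1,\dots,u_N$ in $V(v_0,60)$ such that
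\begin{equation}\label{eq:induction}
|u_j-\Gamma(j)|\le j/N,\qquad H(u_j)\ge M-\varepsilon_j,\qquad\text{where }\varepsilon_j:=L^{j-N-1}M,
\end{equation}
and each~$u_{j+1}$ is joined to~$u_j$ by a path in $B(u_j,1+\delta)$. Note that~$u_0$ satisfies~\eqref{eq:induction}.

Assume that~$u_j$ is constructed for some $j<N$, and put $W:=V(u_j,1)$. Since $|u_j-v_0|<47$, the set~$W$ and all inner vertices of~$\partial W$ lie in $V(v_0,60)$. In particular, no vertex of~$W$ belongs to a free triangle, and no vertex of~$\partial W$ lies on the free arc.

Take~$Y$ and~$\Psi$ from Corollary~\ref{cor:barrier} with $u=u_j$ and $e=\Gamma(j+1)-\Gamma(j)$. The function $H+\varepsilon_j\Psi$ is at least~$M$ at~$u_j$. Proposition~\ref{prop:comparison}, applied to~$W$ and $\sqrt{\varepsilon_j}\,Y$, gives a vertex $u_{j+1}\in\partial W$ with
\[
H(u_{j+1})+\varepsilon_j\Psi(u_{j+1})\ \ge\ M.
\]
As $\Psi\le L$, we get $H(u_{j+1})\ge M-\varepsilon_{j+1}>0$. So~$u_{j+1}$ is not on the wired arc either, and hence is an inner vertex. It follows that $1\le|u_{j+1}-u_j|<1+\delta$ and $H(u_{j+1})\le M$. The latter inequality forces $\Psi(u_{j+1})\ge0$, and therefore $|u_{j+1}-u_j-e|<1/N$. This proves~\eqref{eq:induction} for $j+1$.

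\smallskip
\noindent{\bf Step 2.} \emph{Closing a loop.} Tracing these paths one after another, we obtain a curve $\gamma:[0,N]\to\Od$ with $|\gamma-\Gamma|\le4$. The piece $\gamma([0,40])$ crosses the square $[16,24]\times[-4,4]$ from left to right, and the piece $\gamma([200,240])$ crosses it from bottom to top. Hence $\gamma(s)=\gamma(t)$ for some $s\le40$ and $t\ge200$.

Then $|\Gamma(s)-\Gamma(t)|\le8$. So $\Gamma([s,t])$, closed up by a segment, is a loop that winds once around the origin and avoids $B(0,12)$. The loop $\gamma([s,t])$ is uniformly within distance~$4$ of it, and thus winds once around each point of $B(0,8)$. But this disc contains a point of~$\partial\Od$, because $\dist(u_0,\partial\Od)\le2$. This is impossible for a loop in the simply connected domain~$\Od$.\qed

\appendix
\section{A distortion estimate}

We recall the length-area bound used in the proof of Theorem~\ref{thm:main}. It is a form of Wolff's lemma; see~\cite[Section~2.2]{Pom}.

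\begin{lemma}\label{lem:wolff}
Let $\varphi:\D\to\Omega$ be conformal and $d:=\dist(\varphi(0),\partial\Omega)$. If a curve~$\gamma$ in~$\Omega$ ends at a point of~$\partial\Omega$ and has diameter $r<d$, then $\diam\varphi^{-1}(\gamma)\le C(\log(d/r))^{-1/2}$, with an absolute constant~$C$.
\end{lemma}

\begin{proof}
Let $\xi\in\partial\Omega$ be the end of~$\gamma$, and let~$\ell(t)$ be the total length of the preimage of $\Omega\cap\partial B(\xi,t)$. By the Cauchy--Schwarz inequality, $\int_r^d\ell(t)^2\,dt/t\le2\pi\operatorname{Area}(\D)$. So $\ell(t)^2\le2\pi^2/\log(d/r)$ for some $t\in(r,d)$. One of the arcs of $\Omega\cap\partial B(\xi,t)$ separates~$\gamma$ from~$\varphi(0)$. Its preimage is a crosscut of~$\D$ of length at most~$\ell(t)$ that separates $\varphi^{-1}(\gamma)$ from~$0$. Hence $\diam\varphi^{-1}(\gamma)\le C\ell(t)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

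\bibitem{BCLR} M.~Basok, D.~Chelkak, B.~Laslier and M.~Russkikh, \emph{Harmonic functions on Tutte embeddings and linearized Monge--Amp\`ere equation}, arXiv:2511.06587.

\bibitem{Ch} D.~Chelkak, \emph{Ising model and s-embeddings of planar graphs}, Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024); arXiv:2006.14559.

\bibitem{CCK} D.~Chelkak, D.~Cimasoni and A.~Kassel, \emph{Revisiting the combinatorics of the 2D Ising model}, Ann. Inst. Henri Poincar\'e D 4 (2017), 309--385.

\bibitem{CLR} D.~Chelkak, B.~Laslier and M.~Russkikh, \emph{Dimer model and holomorphic functions on t-embeddings of planar graphs}, Proc. Lond. Math. Soc. 126 (2023); arXiv:2001.11871.

\bibitem{CS11} D.~Chelkak and S.~Smirnov, \emph{Discrete complex analysis on isoradial graphs}, Adv. Math. 228 (2011), 1590--1630.

\bibitem{CS12} D.~Chelkak and S.~Smirnov, \emph{Universality in the 2D Ising model and conformal invariance of fermionic observables}, Invent. Math. 189 (2012), 515--580.

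\bibitem{CW} D.~Chelkak and Y.~Wei, \emph{Strong RSW estimates for the FK-Ising model on s-embeddings}, arXiv:2610.11990.

\bibitem{KC} L.~P.~Kadanoff and H.~Ceva, \emph{Determination of an operator algebra for the two-dimensional Ising model}, Phys. Rev. B 3 (1971), 3918--3939.

\bibitem{Mah23} R.~Mahfouf, \emph{Crossing estimates for the Ising model on general s-embeddings}, arXiv:2309.08470.

\bibitem{Mah25} R.~Mahfouf, \emph{The near critical random bond Ising model via embedding deformation}, arXiv:2509.08928.

\bibitem{Mor} C.~B.~Morrey, \emph{On the solutions of quasi-linear elliptic partial differential equations}, Trans. Amer. Math. Soc. 43 (1938), 126--166.

\bibitem{Park22} S.~C.~Park, \emph{Convergence of fermionic observables in the massive planar FK-Ising model}, Comm. Math. Phys. 396 (2022); arXiv:2103.04649.

\bibitem{Park25} S.~C.~Park, \emph{Conformal invariance of the FK-Ising model on Lorentz-maximal s-embeddings}, arXiv:2512.10142.

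\bibitem{Pom} Ch.~Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem{Smi} S.~Smirnov, \emph{Conformal invariance in random cluster models. I. Holomorphic fermions in the Ising model}, Ann. of Math. 172 (2010), 1435--1467.

\bibitem{Wid} K.-O.~Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. 5 (1971), 299--308.

\end{thebibliography}

\end{document}
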